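\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}

\newcommand{\qed}{\hfill $\square$}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\ty}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the extinction criteria for a branching random walk on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\noindent{\bf Abstract }--
Braunsteins and Hautphenne characterised partial and global extinction in a block lower Hessenberg branching process through a sequence of $d\times d$ matrices. We give a short proof of their theorem whose only outside ingredient is the extinction criterion for single-type Galton-Watson processes. Both directions of the global criterion come from elementary bounds on one integer-valued random variable. One of the three original regularity assumptions is not needed. Another must be shifted by one level, and we show that the criterion is false without this correction. We also give direct proofs of two of their results on extinction in sets of types.
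}
\end{quote}

\section{Introduction}

In a multitype Galton-Watson branching process, individuals reproduce independently, each according to a law that depends on its type. With infinitely many types, such a population can die out in two senses. It becomes \emph{globally} extinct if only finitely many individuals are ever born, and \emph{partially} extinct if only finitely many of each type are ever born. The probabilities of these events, indexed by the initial type, form vectors $\bm q\leq\tilde{\bm q}$.

For an irreducible, non-singular process with finitely many types, the mean progeny matrix decides whether extinction is certain \cite{Har63}. With countably many types, it still decides whether $\tilde{\bm q}=\bm 1$ \cite{HLN13,Zuc11}, but no longer whether $\bm q=\bm 1$ \cite{Zuc11}. Under second moment conditions, Braunsteins and Hautphenne obtained a global extinction criterion for lower Hessenberg branching processes (LHBPs) \cite{BH19}, and then for \emph{block LHBPs} \cite{BH18}. In a block LHBP the types are arranged in levels of $d$ types each, and a child is at most one level above its parent. Our subject is \cite[Theorem 2]{BH18}, which gives both a partial and a global criterion for these processes. All references to \cite{BH18} are to its arXiv version.

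The proof in \cite{BH18} embeds two $d$-type processes in the block LHBP. The partial criterion is deduced from finite-type theory and a truncation theorem of \cite{BH19}. The global criterion is deduced from a theorem of Dolgopyat, Hebbar, Koralov and Perlman \cite{DHKP18} on multitype processes in a varying environment, and most of the work lies there. That theorem is proved with a Perron-Frobenius theorem for inhomogeneous matrix products, an $L^2$-bounded martingale, and Taylor expansions of generating functions with two-sided control of the remainders.

The proof below uses none of these tools. More precisely,
\begin{itemize}
\item[\emph{(i)}] we prove both criteria from the single-type extinction criterion alone, and we drop the assumption that individuals are childless with probability bounded away from zero (Section~\ref{Crit});
\item[\emph{(ii)}] as a complement, we give direct proofs of the conditions separating extinction in a set of types from global and partial extinction, and of the method for computing its probability (Section~\ref{Sets}); and
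\item[\emph{(iii)}] we show that if Assumption (A2) of \cite{BH18} is read literally, then one direction of the global criterion is true and the other is false (Section~\ref{Ill}).
\end{itemize}
Because of \emph{(iii)}, we state the theorem with (A2) replaced by the condition that the appeal to \cite{DHKP18} in the original proof requires.

Several ideas are borrowed. The first passage individuals, called pioneers below, and the recursions for their moments come from \cite{BH18,BH19}. Observing the process at a single type is a standard device \cite{BDH19,Zuc11}. Telescoping the reciprocal of a survival probability goes back at least to Agresti \cite{Agr75}; see also \cite{Ker20}. The closest multitype argument is in \cite[Section 3]{DHKP18}, which contains the estimate of Lemma~\ref{key} under one further assumption and with unspecified constants. Telescoping with products of mean matrices as weights is also used for random environments \cite{PP23,VW17}. The simplification here is to express each term of the sum through one counting variable, as in \eqref{identity}, where it can be bounded on both sides by inspection.

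Inequalities between vectors are entrywise, and $\bm a<\bm b$ means that $\bm a\leq\bm b$ and $\bm a\neq\bm b$. The symbol $\bm 1$ stands for a column of ones of the appropriate size, $\bm e_x$ for a unit vector, $|\bm a|$ for the sum of the entries of $\bm a$, and $\|\cdot\|_\infty$ for the maximum row sum of a matrix. Nonnegative sums and products are taken in $[0,\infty]$, with $0\cdot\infty=0$.

\section{Preliminaries and notation}

The type set is $\cX_d=\{\ty ki:k\geq0,\ 1\leq i\leq d\}$, where $k$ is called the \emph{level} and $i$ the \emph{phase}. We write $\ell_k$ for the set of types in level $k$, and $T_k=\ell_0\cup\dots\cup\ell_k$. An individual of type $x\in\ell_k$ has finitely many children, all with types in $T_{k+1}$, and its offspring vector has law $p_x(\cdot)$. Under $\mbP_x$ the population starts from one individual of type $x$, the \emph{root}. An individual and its descendants form its \emph{daughter process}.

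Let $M(x,y)<\infty$ be the mean number of type-$y$ children of a type-$x$ parent, and let $M_{kl}$ be the $d\times d$ block of $M$ indexed by $\ell_k\times\ell_l$. Let $V_{k,ij}$ be the $d\times d^2$ matrix whose entry $(a;b,c)$ is the mean number of ordered pairs of distinct children, of types $\ty ib$ and $\ty jc$, of a parent of type $\ty ka$. The \emph{weight} of a path $(x_0,\dots,x_n)$ in $\cX_d$ is $M(x_0,x_1)\cdots M(x_{n-1},x_n)$. Under $\mbP_{x_0}$, this is the mean number of individuals whose line of descent follows that path.

Throughout, the process is \emph{irreducible}: a path of positive weight leads from any type to any other. As in \cite{BH19}, it is also \emph{non-singular}: some type has a positive probability of not having exactly one child. This second condition is implicit in \cite[Theorem 2]{BH18}, since the partial criterion fails for a recurrent Markov chain.

For $A\subseteq\cX_d$, let $\cE(A)$ be the event that finitely many individuals have their type in $A$, and set
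\[
q_x(A)=\mbP_x(\cE(A)),\qquad \bm q=\bm q(\cX_d),\qquad \tilde q_x=\mbP_x\Big(\bigcap_{y\in\cX_d}\cE(\{y\})\Big).
\]
By irreducibility, if one entry of $\bm q(A)$ equals $1$, then all do.

When the root is in $T_k$, a \emph{$k$-pioneer} is an individual in level $k$ with no proper ancestor in level $k$. Let $Y_{k,j}$ be the number of $k$-pioneers in phase $j$, and $\bm Y_k=(Y_{k,j})_{1\leq j\leq d}$. Being a $k$-pioneer depends only on one's line of descent, and no $k$-pioneer descends from another. Hence, given $\bm Y_k$, their daughter processes are independent copies of the process started from their respective types.

The one result on branching processes that we quote is the following \cite[Ch.~I]{Har63}. \emph{A single-type Galton-Watson process whose offspring number $\xi$ satisfies $\mbP(\xi=1)<1$ has almost surely finite total progeny if and only if $\mbE\xi\leq1$.} This remains trivially true if $\mbP(\xi=\infty)>0$.

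\section{Partial and global extinction criteria}\label{Crit}

The criteria involve the \emph{step-up matrices} $\cM_k$ of \cite{BH18}. Write $\cM_{i\to j}=\cM_i\cdots\cM_j$, an empty product being the identity, and for $k\geq0$ define recursively
\begin{equation}\label{recM}
M^{(k)}=\sum_{i=0}^kM_{ki}\,\cM_{i\to k-1},\qquad U_k=\sum_{n\geq0}\big(M^{(k)}\big)^n,\qquad \cM_k=U_k\,M_{k,k+1}.
\end{equation}
With $\otimes$ the Kronecker product, define also the $d\times d^2$ matrices
\begin{equation}\label{recA}
\begin{split}
\cA_k=U_k\Big\{&\sum_{i,j=0}^{k+1}V_{k,ij}\,(\cM_{i\to k}\otimes\cM_{j\to k})\\
&+\sum_{0\leq i\leq j<k}M_{ki}\,\cM_{i\to j-1}\,\cA_j\,(\cM_{j+1\to k}\otimes\cM_{j+1\to k})\Big\}.
\end{split}
\end{equation}
The regularity assumptions printed in \cite{BH18} are
\begin{itemize}
\item[(A1)] $\inf_xp_x(\bm 0)>0$,
\item[(A2)] $\inf_{k,i,j}p_{\ty ki}(2\bm e_{\ty kj})>0$,
\item[(A3)] $\sup_k\|\cA_k\|_\infty<\infty$.
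\end{itemize}
We do not use (A1), and in place of (A2) we use
\begin{itemize}
\item[(A2$'$)] $\varepsilon:=\inf_{k,i,j}\mbP_{\ty ki}(Y_{k+1,j}\geq2)>0$.
\end{itemize}
This is exactly Assumption 1 of \cite{DHKP18} for the process $\{\bm Y_k\}$. It holds if $\inf_{k,i,j}p_{\ty ki}(2\bm e_{\ty{k+1}j})>0$, which is presumably what (A2) was meant to say.

\begin{theorem}\label{main}
For an irreducible, non-singular block LHBP,
\begin{equation}\label{partial}
\cM_k<\infty\ \text{ for all }k\geq0\quad\Leftrightarrow\quad\tilde{\bm q}=\bm 1.
\end{equation}
If $\tilde{\bm q}=\bm 1$ and (A2$'$) and (A3) hold, then
\begin{equation}\label{global}
\sum_{k=0}^\infty\big(\bm 1^\top\cM_{0\to k}\,\bm 1\big)^{-1}=\infty\quad\Leftrightarrow\quad\bm q=\bm 1.
\end{equation}
\end{theorem}

The proof uses two lemmas. The first says what the recursions count.

\begin{lemma}\label{moments}
For $i\leq k+1$ we have $\cM_{i\to k}(a,b)=\mbE_{\ty ia}Y_{k+1,b}$. Moreover, $\cA_k(a;b,c)$ is the mean number, under $\mbP_{\ty ka}$, of ordered pairs of distinct $(k+1)$-pioneers with phases $b$ and $c$.
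\end{lemma}
\textbf{Proof:} Call a path a \emph{passage} to $\ell_k$ if it ends in $\ell_k$ and its earlier vertices lie in $T_{k-1}$. Suppose that, for all $i\leq k$, the passages from $\ell_i$ to $\ell_k$ have total weight $\cM_{i\to k-1}$; this is trivial for $k=0$. Splitting off the first step shows that $M^{(k)}$ is the total weight of the paths in $T_k$ that start in $\ell_k$ and stop on first returning to it. A passage from $\ell_i$ to $\ell_{k+1}$ splits uniquely into a passage to $\ell_k$, a number $n\geq0$ of such returns, and one step up. The total weight is therefore $\cM_{i\to k-1}U_kM_{k,k+1}=\cM_{i\to k}$, and the first claim follows by induction.

For the second claim, use induction on $k$ again, and sort the pairs by their last common ancestor in level $k$. The candidates for this ancestor are the level-$k$ individuals whose line stays in $T_k$, and their mean numbers are given by $U_k$. Pairs whose lines pass through two different children of the ancestor contribute the first sum in \eqref{recA}. Otherwise both lines pass through the same child, whose level $i$ must be less than $k$. In the daughter process of this child there is then a unique $j$, with $i\leq j<k$, such that the lines share their $j$-pioneer but not their $(j+1)$-pioneer. The two $(j+1)$-pioneers have independent daughter processes, so these pairs contribute the second sum. \qed

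\medskip
In \cite{BH18}, $\cM_k$ is declared infinite when $M^{(k)}$ has spectral radius at least $1$. This agrees with \eqref{recM}. Indeed, $\cM_k\bm 1$ has positive entries by irreducibility. If it is finite, then $(M^{(k)})^n\cM_k\bm 1$ is the tail of a convergent series, so $(M^{(k)})^n\to0$.

The second lemma contains both directions of \eqref{global}. Let
\[
m_k=\bm 1^\top\cM_{0\to k-1}\bm 1,\qquad \pi_n=\sum_{i=1}^d\mbP_{\ty0i}(\text{level $n$ is reached}),\qquad K=1+2\sup_k\|\cA_k\|_\infty.
\]
Since $y^2\leq1+2y(y-1)$, Lemma~\ref{moments} gives
\begin{equation}\label{second}
\mbE_{\ty ki}|\bm Y_{k+1}|\leq\mbE_{\ty ki}|\bm Y_{k+1}|^2\leq K.
\end{equation}
In particular $0<m_k<\infty$ under (A3).

\begin{lemma}\label{key}
Under (A2$'$) and (A3), for every $n\geq0$,
\[
\frac{\varepsilon}{K^2}\sum_{k=0}^n\frac1{m_k}\;\leq\;\frac1{\pi_n}\;\leq\;\frac K{\varepsilon^2}\sum_{k=0}^n\frac1{m_k}.
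\]
\end{lemma}
\textbf{Proof:} For $k\leq n$, let $\bm u_k$ be the column vector with entries $u_{k,i}=\mbP_{\ty ki}(\text{level $n$ is reached})>0$, and let $\sigma_k=\bm 1^\top\cM_{0\to k-1}\bm u_k$. Thus $\sigma_0=\pi_n$ and $\sigma_n=m_n$.

Fix $k<n$. Start the process in level $k$, with a phase drawn from the probability vector $\bm 1^\top\cM_{0\to k-1}/m_k$, and let $N$ be the number of $(k+1)$-pioneers whose daughter process reaches level $n$. From phase $i$, the event $\{N\geq1\}$ has probability $u_{k,i}$, and $N$ has mean $(\cM_k\bm u_{k+1})_i$. Hence $\sigma_k=m_k\,\mbP(N\geq1)$ and $\sigma_{k+1}=m_k\,\mbE N$, so that
\begin{equation}\label{identity}
\frac1{\sigma_k}-\frac1{\sigma_{k+1}}=\frac1{m_k}\cdot\frac{\mbE(N-1)^+}{\mbP(N\geq1)\;\mbE N}.
\end{equation}
Let $s=\max_ju_{k+1,j}$. Given $\bm Y_{k+1}$, the pioneers are counted in $N$ independently, each with probability at most $s$. By (A2$'$), with probability at least $\varepsilon$ there are two pioneers for which this probability equals $s$. With \eqref{second}, this gives
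\[
\varepsilon s\leq\mbP(N\geq1)\leq\mbE N\leq Ks,\qquad
\varepsilon s^2\leq\mbE(N-1)^+\leq\mbE[N(N-1)]\leq Ks^2.
\]
The last fraction in \eqref{identity} therefore lies between $\varepsilon/K^2$ and $K/\varepsilon^2$. Now sum over $k<n$ and add $1/\sigma_n=1/m_n$, noting that $\varepsilon\leq1\leq K$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}:} If $\tilde{\bm q}=\bm 1$, then almost surely each $T_k$ holds finitely many individuals, so the population is infinite if and only if it reaches every level. Thus
\begin{equation}\label{limit}
\lim_{n\to\infty}\pi_n=\sum_{i=1}^d\big(1-q_{\ty0i}\big),
\end{equation}
which vanishes if and only if $\bm q=\bm 1$. Lemma~\ref{key} now gives \eqref{global}.

We turn to \eqref{partial}. Under $\mbP_x$, link each type-$x$ individual other than the root to its nearest proper ancestor of type $x$. This yields a single-type Galton-Watson process. The mean $f_x$ of its offspring number $\xi$ is the total weight of the \emph{loops} at $x$, that is, the paths from $x$ stopped on first returning to $x$. If some type can have two or more children, irreducibility gives $\mbP(\xi\geq2)>0$. If not, the family tree is a single line and some type can be childless, so $\mbP(\xi=0)>0$. The single-type criterion thus applies, and shows that $\bm q(\{x\})=\bm 1$ if and only if $f_x\leq1$. Consequently,
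\[
\tilde{\bm q}=\bm 1\quad\Leftrightarrow\quad f_x\leq1\ \text{ for all }x.
\]

Suppose that $f_x>1$ for some $x\in\ell_i$. For some $k\geq i$, the loops at $x$ inside $T_k$ already have total weight greater than $1$. Prefixing arbitrarily many of them to a fixed passage of positive weight from $x$ to $\ell_{k+1}$ produces passages of infinite total weight. By Lemma~\ref{moments}, one of $\cM_i,\dots,\cM_k$ has an infinite entry.

Suppose instead that $f_x\leq1$ for some $x$. Let $h_y$ be the total weight of the paths from $y$ stopped at their first visit to $x$, with $h_x=1$. Then $(M\bm h)_y=h_y$ for $y\neq x$ and $(M\bm h)_x=f_x$, so $M\bm h\leq\bm h$. By irreducibility, each $h_y$ is positive, and it is finite because $M^n(x,y)h_y\leq1$ for all $n$. Starting from $\ty ka$ and repeatedly applying $\bm h\geq M\bm h$ at the vertices of $T_k$ only, we obtain
\[
h_{\ty ka}\geq\sum_{b=1}^d\cM_k(a,b)\,h_{\ty{k+1}b}.
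\]
Hence every $\cM_k$ is finite. \qed

\section{Extinction in sets of types}\label{Sets}

Counting paths also gives direct proofs of \cite[Theorems 4 and 5]{BH18}. The saving here is more modest, and the first moment estimate in the proof of Theorem~\ref{sep} is that of \cite{BH18}. A general study of the vectors $\bm q(A)$ can be found in \cite{BBHZ20}.

Let $L_x$ be the complement of $\cE(\{x\})$, and let $\cD$ be the event that some infinite line of descent has bounded levels.

\begin{lemma}\label{local}
For every type $x$ and every initial type, $L_x=\cD$ almost surely. In particular, $\bm q(A)\leq\tilde{\bm q}$ for every non-empty $A$.
\end{lemma}
\textbf{Proof:} We have $\cD\subseteq\bigcup_yL_y$, so it suffices to show that $L_y\subseteq L_x\cap\cD$ almost surely for all $y$. This is trivial if $\tilde{\bm q}=\bm 1$. Otherwise $f_x>1$ by \eqref{partial} and the last paragraph of the preceding proof, so the loops at $x$ inside some $T_k$ generate a supercritical Galton-Watson process. By K\"onig's lemma $\mbP_x(L_x\cap\cD)>0$, and by irreducibility $\eta:=\mbP_y(L_x\cap\cD)>0$. Whenever generation $n$ contains type $y$, the conditional probability of $L_x\cap\cD$ given generations $0,\dots,n$ is at least $\eta$. On $L_y$ this happens infinitely often, and L\'evy's 0-1 law concludes the proof. \qed

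\subsection{Extinction criteria}

Let $A$ be a union of phases, and let $\tilde M$ be the restriction of $M$ to $\bar A=\cX_d\setminus A$. Write $\tilde\cM_k$ for the step-up matrices of $\tilde M$, and $\nu=\sup_{y,z}\limsup_n\tilde M^n(y,z)^{1/n}$. For $y,z\in\bar A$, let
\begin{itemize}
\item $t_y=\sum_{w\in A}M(y,w)$;
\item $F(z,y)$ be the total weight of the paths in $\bar A$ from $z$ stopped at their first visit to $y$, with $F(y,y)=1$;
\item $v_y$ be the probability of global survival from $y$ when the types in $A$ are made sterile.
\end{itemize}

\begin{theorem}\label{sep}
Suppose that $\nu<1$, that $v_x>0$ for some $x\in\bar A\cap\ell_0$, and that
\begin{itemize}
\item[(A)] $\sum_{k\geq0}\big(\sum_{y\in\bar A\cap\ell_k}t_y\big)\,\tilde\cM_{0\to k-1}\bm 1<\infty$,
\item[(B)] $C:=\sup_k\max_{y,z\in\bar A\cap\ell_k}F(z,y)<\infty$.
\end{itemize}
Then $\bm q<\bm q(A)$ and $\bm q(\bar A)<\tilde{\bm q}$.
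\end{theorem}

In \cite{BH18} the initial type is placed in level $0$ at the start of the proof. We make this part of the hypothesis, because (A) says nothing about types that cannot be reached from level $0$ within $\bar A$.

\medskip\noindent
\textbf{Proof:} Since $\nu<1$, the matrix $\Gamma=\sum_{n\geq0}\tilde M^n$ has finite entries. From $\tilde M^n(y,y)^j\leq\tilde M^{nj}(y,y)$ we get $\tilde M^n(y,y)\leq\nu^n$, so $\Gamma(y,y)\leq(1-\nu)^{-1}$. Cutting a path from $x$ to $y\in\bar A\cap\ell_k$ at its first visits to $\ell_k$ and to $y$ gives
\[
\Gamma(x,y)\leq C(1-\nu)^{-1}\big(\tilde\cM_{0\to k-1}\bm 1\big)_x.
\]
By (A), the vector $\bm r=\Gamma\bm t$ thus has $r_x<\infty$. A union bound over the children of the root gives $\bm v\leq\tilde M\bm v$. If we had $\bm v\leq\bm r$, then $v_x\leq(\tilde M^n\bm r)_x=\sum_{j\geq n}(\tilde M^j\bm t)_x\to0$, a contradiction. So $v_y>r_y$ for some $y$.

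Now $r_y$ is the mean number of first entries into $A$ under $\mbP_y$. With probability at least $v_y-r_y$, the process therefore survives without entering $A$. On this event $\cE(A)$ holds, while $\cE(\bar A)$ and $\cE(\cX_d)$ fail. Partial extinction also holds almost surely on it, because $\Gamma$ is finite. Hence the inequalities $\bm q\leq\bm q(A)$ and $\bm q(\bar A)\leq\tilde{\bm q}$, which come from almost sure inclusions of events, are strict at $y$. \qed

\subsection{Computational methods}

Now let $A\subseteq\cX_d$ be any non-empty set. Make the types in $\bar A\setminus T_l$ sterile, and let $E_{k,l}$ be the event that the resulting population is finite and contains no type in $A\setminus T_k$. Its probability vector $\bm q^{(k,l)}(A)$ is the finite-type approximation introduced in \cite{BH18}.

\begin{theorem}
We have $\lim_{k\to\infty}\lim_{l\to\infty}\bm q^{(k,l)}(A)=\bm q(A)$.
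\end{theorem}
\textbf{Proof:} By K\"onig's lemma, as $l\to\infty$ the events $E_{k,l}$ decrease to the event that $\cD$ fails and no type in $A\setminus T_k$ appears. As $k\to\infty$, these limits increase to the event that $\cD$ fails and finitely many types of $A$ appear. By Lemma~\ref{local}, almost surely $\cD$ fails if and only if each type of $A$ appears finitely often. The limiting event is thus almost surely $\cE(A)$. \qed

\section{Illustration: the role of Assumption (A2)}\label{Ill}

We finish by determining what remains of \eqref{global} under (A2) as printed.

\begin{proposition}\label{printed}
Suppose that $\tilde{\bm q}=\bm 1$ and that (A2) holds.
\begin{itemize}
\item[(i)] If $\sum_k1/m_k=\infty$, then $\bm q=\bm 1$.
\item[(ii)] Under (A3), Assumption (A2$'$) is equivalent to $\inf_{k,i,j}\cM_k(i,j)>0$.
\end{itemize}
\end{proposition}
\textbf{Proof:} Let $\delta$ be the infimum in (A2).

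\emph{(i)} The $\cM_k$ are finite by \eqref{partial}, which is all that \eqref{identity} requires. In its notation, let $j$ maximise $\mbE_{\ty kj}N$. With probability at least $\delta$, the offspring of the root consists of two children of type $\ty kj$. In that case $N=N'+N''$ with independent summands, and $(N-1)^+\geq N'$ whenever $N''\geq1$. Assumption (A2) also gives $u_{k,j}\geq\delta\max_iu_{k,i}$. Therefore
\[
\mbE(N-1)^+\geq\delta\,u_{k,j}\,\mbE_{\ty kj}N\geq\delta^2\,\mbP(N\geq1)\,\mbE N.
\]
Summing \eqref{identity} gives $1/\pi_n\geq\delta^2\sum_{k\leq n}1/m_k$, and \eqref{limit} applies.

\emph{(ii)} Assumption (A2$'$) gives $\cM_k(i,j)\geq2\varepsilon$. Conversely, by \eqref{second} and the Cauchy-Schwarz inequality, $\mbP_{\ty ki}(Y_{k+1,j}\geq1)\geq\cM_k(i,j)^2/K$. Applying this to two children of type $\ty ki$ gives $\mbP_{\ty ki}(Y_{k+1,j}\geq2)\geq\delta\,\cM_k(i,j)^4/K^2$. \qed

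\medskip
Unlike (A2$'$), Assumption (A2) allows levels that are very hard to cross. The following example uses such levels to show that the converse of \emph{(i)} can fail under (A1)--(A3).

\paragraph{Example 1}
Take $d=1$ and identify types with levels. Let $b_k=2^{k/2}$ if $k\in\{4,16,64,\dots\}$, and $b_k=2$ otherwise. Set $\mu_k=4/b_k\leq2$ and $\mu_{-1}=0$, and let $c_k=1/2-\mu_{k-1}/32\in[7/16,1/2]$. An individual of type $k$ has
\begin{itemize}
\item two children of type $k$, with probability $1/4$;
\item $b_k$ children of type $k+1$, with probability $4c_k/b_k^2\leq1/2$;
\item one child of type $k-1$, with probability $1/32$ (if $k\geq1$);
\item no children otherwise.
\end{itemize}
The process is irreducible and satisfies (A1) and (A2). By induction, \eqref{recM} gives $M^{(k)}=1-c_k$ and $\cM_k=\mu_k$, so $\tilde{\bm q}=\bm 1$. With $\cA_{-1}=0$, the recursion \eqref{recA} reads
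\[
\cA_k=\frac1{c_k}\Big\{\frac{\mu_k^2}2+4c_k\Big(1-\frac1{b_k}\Big)+\frac{\mu_k^2}{32}\,\cA_{k-1}\Big\}\leq\frac{64}7+\frac27\,\cA_{k-1}.
\]
Hence $\cA_k\leq13$ for all $k$, and (A3) holds.

The powers of $4$ below $k$ sum to at most $4k/3$, so $m_k=\mu_0\cdots\mu_{k-1}\geq2^{k/3}$ and the series in \eqref{global} converges. On the other hand, for $k\in\{16,64,\dots\}$ we have $m_k\leq2^{k-1}\mu_{k/4}=2^{k+1-k/8}$. The $(k+1)$-pioneers are born in batches of size $b_k$, so along this sequence Markov's inequality gives
\[
\pi_{k+1}\leq\frac{m_{k+1}}{b_k}=\frac{4m_k}{2^k}\leq2^{3-k/8}\to0.
\]
By \eqref{limit}, $\bm q=\bm 1$.

\end{document}
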